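\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theoremA}{Theorem A}
\newtheorem*{theoremB}{Theorem B}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\G}{\mathrm{G}_2}
\newcommand{\SL}{\mathrm{SL}(3,\mathbb{C})}
\newcommand{\eps}{\varepsilon}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\qi}{\mathbf{i}}
\newcommand{\qj}{\mathbf{j}}
\newcommand{\qk}{\mathbf{k}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\Vol}{\operatorname{Vol}}

\title[Closed $\G$-structures with mean convex boundary]{Closed $\G$-structures of large volume with mean convex boundary}
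\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Donaldson bounded the volume of a compact torsion free $\G$-manifold in terms of the closed $\SL$-structure on its boundary, provided that this structure is strictly mean convex, and he asked whether the bound holds for all closed $\G$-structures. We show that it does not. On one fixed compact $2$-connected $7$-manifold we construct closed $\G$-structures of arbitrarily large volume, all having the round $6$-sphere as boundary. We also prove that the same phenomenon occurs for every closed $\SL$-structure which bounds a closed $\G$-structure.
\end{abstract}

\maketitle

\section{Introduction}

A definite $3$-form $\rho$ on an oriented $6$-manifold $N$ determines an almost complex structure $J_\rho$, a second $3$-form $\hat\rho$ such that $\rho+i\hat\rho$ has type $(3,0)$, and a volume form \cite{Hitchin}. When $d\rho=0$ one speaks of a \emph{closed $\SL$-structure}. In this case $d\hat\rho$ has type $(2,2)$, and $\rho$ is \emph{strictly mean convex} if $d\hat\rho$ is positive. The basic example is the round sphere $S^6\subset\R^7$, with the restriction of the flat $\G$-form.

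Closed $\SL$-structures are the boundary values of closed $\G$-structures. Let $(M,\varphi)$ be a compact $7$-manifold with a torsion free $\G$-structure whose boundary $(N,\rho)$ is strictly mean convex. Donaldson \cite[Section 3.3]{Donaldson} deduced from the Heintze--Karcher comparison theorem \cite{HK} that
\begin{equation}\label{bound}
\Vol(M)\le \frac{4}{7\,\kappa(\rho)}\,\Vol(N),\qquad \kappa(\rho)=\min_N\,(\det d\hat\rho)^{1/3}.
\end{equation}
The right hand side depends only on $\rho$, and equality holds for a ball in $\R^7$. Torsion free structures are critical points of the volume among closed $\G$-structures \cite{Hitchin}, and there are reasons to expect them to be maxima for given boundary data \cite{Donaldson,DonaldsonBVP}. This led Donaldson to ask, in the same section, whether \eqref{bound} remains true for \emph{closed} $\G$-structures with strictly mean convex boundary. To our knowledge the question has remained open.

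On some manifolds without boundary the volume of closed $\G$-structures is known to be unbounded, even in a fixed cohomology class; see \cite{Bryant} and Mayther \cite{Mayther}. There is also a simple source of examples with boundary. If $J_\rho$ is \emph{tamed} by a symplectic form $\Omega$, then $\rho+\Omega\wedge dt$ is a closed $\G$-structure on $N\times[0,L]$, whose volume grows with $L$ while the boundary data stay fixed. However, Stokes' theorem gives $\int_N d\hat\rho\wedge\Omega=0$, so a tamed structure is never mean convex \cite{Donaldson}. These two opposite conditions were studied by Fino and Salvatore \cite{FS} for invariant forms on nilmanifolds and solvmanifolds. There they become inequalities between finitely many coefficients, and the tamed examples yield closed $\G$-structures.

We also work with invariant forms, and the taming condition appears on hypersurfaces in the interior of $M$. We obtain a negative answer to Donaldson's question, for the simplest possible boundary.

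\begin{theoremA}
There is a closed, oriented, $2$-connected $7$-manifold $Q$, with $b_3(Q)=4$, having the following property. Let $B^7\subset\R^7$ be the closed unit ball. For every $V>0$, the manifold $B^7\#Q$ admits a closed $\G$-structure which agrees with the flat one near the boundary $S^6$ and has volume greater than $V$.
\end{theoremA}

Thus \eqref{bound} fails for closed $\G$-structures. Moreover, it cannot be repaired by changing the constant, nor by letting the bound depend on the topology of $M$. Since the construction is local, it applies to any boundary.

\begin{theoremB}
Let $M$ be a compact connected $7$-manifold with boundary, endowed with a closed $\G$-structure $\varphi$, and let $U$ be an open ball in its interior. Form the connected sum $M\#Q$ inside $U$. Then, for every $V>0$, there is a closed $\G$-structure on $M\#Q$ which agrees with $\varphi$ outside $U$ and has volume greater than $V$.
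\end{theoremB}

Our proof uses the topology of $Q$, and it does not control the relative cohomology class of the $3$-form. Neither of these enters \eqref{bound}. The corresponding questions on the ball itself, or within a fixed relative class, are left open (see Remark \ref{final}).

Three ideas are borrowed from elsewhere. Modifying flat space by a compactly supported model is modelled on Lohkamp's work on negative Ricci curvature \cite{Lohkamp}. The degenerate scaling which we use is that of Donaldson's adiabatic limits \cite{DonaldsonAd}. Finally, winding a long thin domain into a ball is suggested by symplectic folding \cite{LM}.

Section \ref{sec2} contains two lemmas of linear algebra. In Section \ref{sec3} we reduce the taming condition for $\mathrm{Sp}(1)\times\mathrm{Sp}(1)$-invariant forms to two inequalities on a half-plane, and we define $Q$. In Section \ref{sec4} we solve these inequalities and obtain a closed $\G$-structure on $\R^7\#Q$ which is constant outside a compact set. Theorems A and B are proved in Sections \ref{sec5} and \ref{sec6}, respectively.

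\section{Preliminaries on definite $3$-forms}\label{sec2}

Throughout, $(i,j,k)$ denotes a cyclic permutation of $(1,2,3)$, and $f^{ij}$ stands for $f^i\wedge f^j$. Given linearly independent $1$-forms $f^0,\dots,f^3$, we put
\[
w_i=f^{0i}-f^{jk},\qquad w_4=f^{03}+f^{12}.
\]
A $3$-form $\varphi$ on a $7$-dimensional vector space is \emph{definite} if the $\Lambda^7$-valued bilinear form $b_\varphi(u,v)=\frac16\,\iota_u\varphi\wedge\iota_v\varphi\wedge\varphi$ is definite. This happens if and only if
\begin{equation}\label{standard}
\varphi=e^{123}+\sum_i e^i\wedge w_i
\end{equation}
in some basis $(e^1,e^2,e^3,f^0,\dots,f^3)$; see \cite{Bryant,Hitchin}. The substitution $(f^0,f^1,f^2,f^3)=(e^4,e^5,e^6,-e^7)$ gives the usual expression. A \emph{closed $\G$-structure} is a closed $3$-form which is definite at every point, and we always use the orientation that it induces.

The density $\vol_\varphi=|\det b_\varphi|^{1/9}$ is defined and continuous on all $3$-forms. It is the Riemannian density when $\varphi$ is definite, and $\vol_{a\varphi}=a^{7/3}\vol_\varphi$ for $a>0$. Notice that a limit of definite forms is definite as soon as its density is non-zero.

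By \cite[Section 2.1]{Donaldson}, a form $\rho+\omega\wedge dt$ is definite if and only if $\rho$ is definite on the hyperplane $\ker dt$ and $\omega$ tames $J_\rho$, for one of the two orientations. We shall need the following explicit instance.

\begin{lemma}\label{normal}
Let $(\theta^1,\theta^2,\theta^3,f^0,\dots,f^3)$ be a basis of $1$-forms and let $\lambda,p,q>0$. Then
\begin{equation}\label{split}
\varphi=\lambda\,\theta^{123}+\theta^1\wedge w_1+\theta^2\wedge w_2+\theta^3\wedge(pf^{03}-qf^{12})
\end{equation}
is definite, and $\vol_\varphi=(\lambda pq)^{1/3}\,|\theta^{123}\wedge f^{0123}|$.
\end{lemma}

\begin{proof}
Multiply $f^0,f^3$ by $(p/q)^{1/4}$ and $f^1,f^2$ by $(p/q)^{-1/4}$. This preserves $w_1$ and $w_2$, and in the new basis $pf^{03}-qf^{12}$ becomes $\sqrt{pq}\,w_3$. Next multiply $\theta^3$ by $\sqrt{pq}$, so that $\lambda$ is replaced by $\tilde\lambda=\lambda/\sqrt{pq}$. Finally multiply all the $\theta^i$ by $\tilde\lambda^{1/3}$ and all the $f^i$ by $\tilde\lambda^{-1/6}$. In the resulting basis $\varphi$ has the form \eqref{standard}, and the formula for the density follows.
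\end{proof}

\begin{lemma}\label{perturb}
There is a constant $c_0>0$ with the following property. Let $\varphi$ be as in \eqref{split}, with $q=1$ and $p\ge1$. Let $\psi=\psi_1+\psi_2+\psi_3$ be a $3$-form, where $\psi_n$ has degree $n$ in the forms $f^i$. Suppose that
\[
\lambda^{-1/2}|\psi_1|+|\psi_2|+\lambda^{1/2}|\psi_3|\le c_0/p,
\]
for the norm in which the given basis is orthonormal. Then $\varphi+\psi$ is definite, and $\vol_{\varphi+\psi}\ge\frac12\lambda^{1/3}|\theta^{123}\wedge f^{0123}|$.
\end{lemma}

\begin{proof}
The change of basis in the previous proof multiplies the coefficients of $\psi_1,\psi_2,\psi_3$ by at most $(p/\lambda)^{1/2}$, $p^{1/2}$ and $(p\lambda)^{1/2}$, respectively. Hence $\varphi+\psi$ becomes a perturbation of \eqref{standard} of norm at most $c_0$.
\end{proof}

\section{Invariant closed $\G$-structures}\label{sec3}

In this section we describe a family of closed $3$-forms of cohomogeneity two, and the manifold on which they will be defined.

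Let $O=(\mathrm{Sp}(1)\times\mathrm{Sp}(1))/\mathrm{U}(1)\cong S^2\times S^3$, where $\mathrm{U}(1)=\{(e^{\qk\theta},e^{\qk\theta})\}$ acts on the right. Define left-invariant $1$-forms on the two factors by
\[
q_1^{-1}dq_1=-\tfrac12(\sigma_1\qi+\sigma_2\qj+\sigma_3\qk),\qquad
q_2^{-1}dq_2=-\tfrac12(\sigma'_1\qi+\sigma'_2\qj+\sigma'_3\qk),
\]
so that $d\sigma_i=\sigma_{jk}$ and $d\sigma'_i=\sigma'_{jk}$. Take $(f^0,f^1,f^2,f^3)=(\sigma_1,\sigma_1',\sigma_2',\sigma_2)$. Then $\alpha=\sigma_3-\sigma_3'$ and
\begin{align*}
w_1&=\sigma_1\wedge\sigma_1'+\sigma_2\wedge\sigma_2', & w_3&=\sigma_{12}-\sigma'_{12},\\
w_2&=\sigma_1\wedge\sigma_2'-\sigma_2\wedge\sigma_1', & w_4&=\sigma_{12}+\sigma'_{12}
\end{align*}
descend to $O$. They are the familiar forms of its Sasaki--Einstein structure, together with one more closed form, and they satisfy
\[
d\alpha=w_3,\qquad dw_2=-\alpha\wedge w_1,\qquad dw_4=0 .
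\]
Let $H=\{(y,R)\in\R^2: R>0\}$. To two functions $m,T$ on an open subset of $H$ we associate the closed $3$-form
\begin{equation}\label{ansatz}
\varphi(m,T)=d\,(R\,w_2+T\,w_4+m\,dy\wedge\alpha)
\end{equation}
on the corresponding part of $O\times H$. Adding a constant to $T$ does not change it.

\begin{definition}
The pair $(m,T)$ is \emph{admissible} if
\[
m>0,\qquad m_R>0,\qquad E:=1-T_R^2-T_y^2/m^2>0 .
\]
\end{definition}

Admissibility is preserved when $m$ is replaced by a larger function with positive $R$-derivative. For fixed $m$ it is a convex condition on $dT$. The next lemma says that, for an admissible pair, the closed $\SL$-structure on each hypersurface $\{R=\mathrm{const}\}$ is tamed by the $2$-form $\iota_{\partial_R}\varphi$, which need not be closed.

\begin{lemma}\label{adm}
If $(m,T)$ is admissible, then $\varphi(m,T)$ is a closed $\G$-structure, with density
\[
(R^2m^2m_RE)^{1/3}\,|dy\wedge dR\wedge\alpha\wedge f^{0123}|.
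\]
\end{lemma}

\begin{proof}
Put $\theta^1=-R\alpha$, $\theta^2=dR$, $\theta^3=-m\,dy$. Expanding \eqref{ansatz} gives
\[
\varphi(m,T)=\frac{m_R}{Rm}\,\theta^{123}+\sum_i\theta^i\wedge w_i+\Big(T_R\,\theta^2-\frac{T_y}{m}\,\theta^3\Big)\wedge w_4 .
\]
There are rotations of the $f^i$ which fix $w_1,w_4$ and rotate the pair $(w_2,w_3)$ through any given angle. Rotating $(\theta^2,\theta^3)$ in the same way, we may assume that the last term is $\sqrt{1-E}\;\theta^3\wedge w_4$. We are then in the situation of Lemma \ref{normal}, with $p=1+\sqrt{1-E}$ and $q=1-\sqrt{1-E}$, so that $pq=E$.
\end{proof}

\begin{example}\label{flat}
Write points of $\R^7=\operatorname{Im}\HH\oplus\HH$ as $(t,x)$, and let $\omega_i=dx_0\wedge dx_i-dx_j\wedge dx_k$. For $\eps>0$ consider the constant $\G$-structure
\[
\varphi_\eps=4\eps\,dt_{123}+\sum_i dt_i\wedge\omega_i .
\]
The standard flat structure is $\varphi_{\rm std}=\varphi_{1/4}$. Put
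\[
r=|t|,\qquad s=|x|^2/4,\qquad y=s-\eps r^2,\qquad R=rs .
\]
The map $(r,s)\mapsto(y,R)$ is a homeomorphism from the closed quadrant onto $\overline H$, and a diffeomorphism on the interior. Hence
\[
\Psi([q_1,q_2],y,R)=\big(r\,q_1\qk q_1^{-1},\ 2\sqrt s\,q_2q_1^{-1}\big)
\]
identifies $O\times H$ with $\{t\ne0,\ x\neq0\}$. Writing $\vartheta_i=\sigma_i-\sigma_i'$, we have
\[
q_1^{-1}\,dt\,q_1=-r\sigma_2\qi+r\sigma_1\qj+dr\,\qk,\qquad
q_2^{-1}\,dx\,q_1=d|x|+\tfrac12|x|(\vartheta_1\qi+\vartheta_2\qj+\vartheta_3\qk).
\]
Since $d\bar x\wedge dx=2(\omega_1\qi+\omega_2\qj+\omega_3\qk)$ and $\vartheta_{12}=w_4-w_2$, it follows that
\begin{equation}\label{flatforms}
\sum_i t_i\omega_i=r\,\big(ds\wedge\alpha+s(w_2-w_4)\big),\qquad dt_{123}=r^2dr\wedge\sigma_{12}.
\end{equation}
As $2\sigma_{12}=w_4+d\alpha$, we also have $4\eps\,dt_{123}=d\big(\frac23\eps r^3w_4-2\eps r^2dr\wedge\alpha\big)$. Therefore $\varphi_\eps=\varphi(m_\eps,T_\eps)$, where
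\[
m_\eps=r,\qquad T_\eps=-R+P_\eps,\qquad P_\eps=\tfrac23\eps\,m_\eps^3 .
\]
For $\xi\in\R$ and $R>0$, let $\mm(\xi,R)$ be the unique positive root of $\eps\mm^3+\xi\mm=R$. It is decreasing in $\xi$, and $\partial_R\mm=(\xi+3\eps\mm^2)^{-1}>0$. With this notation $m_\eps=\mm(y,R)$, and
\begin{equation}\label{Peps}
\partial_RP_\eps=\frac{2\eps m_\eps^2}{y+3\eps m_\eps^2}\in(0,1),\qquad \partial_yP_\eps=-m_\eps\,\partial_RP_\eps .
\end{equation}
In particular $E=2\,\partial_RP_\eps\,(1-\partial_RP_\eps)>0$, so $(m_\eps,T_\eps)$ is admissible.
\end{example}

In this example, the orbits over the boundary of $H$ are $3$-spheres for $y>0$ and $2$-spheres for $y<0$, and there is a fixed point over $y=0$. We now define a manifold $X$ for which the two orbit types alternate several times. Set $y_{-1}=-\infty$, $y_9=+\infty$ and
\[
(y_0,\dots,y_8)=(0,\ 2.2,\ 2.4,\ 3,\ 3.25,\ 3.75,\ 4,\ 4.6,\ 4.8).
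\]
We call $(y_n,y_{n+1})$ an \emph{$S^3$-edge} if $n$ is even and an \emph{$S^2$-edge} if $n$ is odd (see Table \ref{table}). The function $\zeta_n=(-1)^n(y-y_n)$ is positive on the $S^3$-edge adjacent to $y_n$.

Consider the diffeomorphisms $\iota_1[q_1,q_2]=[q_2,q_1]$ and $\iota_2[q_1,q_2]=[q_1\qi,q_2\qj]$ of $O$. They satisfy
\[
\iota_1^*(w_2,w_4,\alpha)=(w_2,w_4,-\alpha),\qquad \iota_2^*(w_2,w_4,\alpha)=(w_2,-w_4,-\alpha).
\]
Let $I_0=\mathrm{id}$, and let $I_{n+1}=\iota_1I_n$ for $n$ even and $I_{n+1}=\iota_2I_n$ for $n$ odd. Since $(\iota_2\iota_1)^2[q_1,q_2]=[-q_1,q_2]$, we have $I_8=\mathrm{id}$. Moreover,
\begin{equation}\label{signs}
I_n^*(w_2,w_4,\alpha)=(w_2,\ \nu_nw_4,\ (-1)^n\alpha),
\end{equation}
where $\nu_n=-1$ for $n=2,3,6,7$ and $\nu_n=1$ otherwise.

For $n=0,\dots,8$, let $U_n\subset\R^7$ be the open set on which $s-\eps r^2$ lies in the interval $\zeta_n\big((y_{n-1},y_{n+1})\big)$. We define $X$ by gluing each $U_n$ to $O\times H$ through the map
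\[
\Psi_n(o,y,R)=\Psi(I_no,\zeta_n(y),R),\qquad y_{n-1}<y<y_{n+1}.
\]
Let $Z\subset X$ be the complement of $O\times H$, that is, the set $\{R=0\}$.

\begin{lemma}\label{topology}
The space $X$ is a smooth manifold, and $\Psi$ extends to a diffeomorphism from $X\setminus\{R=0,\ 1\le y\le6\}$ onto $\R^7\setminus\{t=0,\ 1\le s\le 6\}$. Thus $X=\R^7\#Q$ for a closed manifold $Q$. This manifold does not depend on $\eps$, it is $2$-connected, and $b_3(Q)=4$.
\end{lemma}

\begin{proof}
Put $\hat t=t/|t|$, $\hat x=x/|x|$ and $\zeta=s-\eps r^2$. The open subsets $\{\zeta>0\}$ and $\{\zeta<0\}$ of $\R^7$ have the following smooth coordinates:
\begin{equation}\label{coords}
\begin{aligned}
&(v,\zeta,\hat x)\in\R^3\times\R_{>0}\times S^3, && v=s\,t, && |v|=R,\\
&(\hat t,\zeta,v)\in S^2\times\R_{<0}\times\R^4, && v=\sqrt r\,x, && |v|^2=4R .
\end{aligned}
\end{equation}
In the first system $\iota_1$ is the map $(v,\hat x)\mapsto(\hat xv\hat x^{-1},\hat x^{-1})$. In the second, $\iota_2$ is the map $(\hat t,v)\mapsto(-\hat t,v\hat t)$. The transition from $U_n$ to $U_{n+1}$ is one of these maps, combined with an affine change of $\zeta$, so it is smooth. The space $X$ is Hausdorff, since it maps continuously to $\overline H$ and each fibre lies in one chart. The statement about $\Psi$ follows from \eqref{coords} and $I_0=I_8=\mathrm{id}$.

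Replacing $R$ by $\sqrt\eps R$ identifies $X$ with the manifold obtained for $\eps=1$; in every chart, and at infinity, this is the map $(t,x)\mapsto(\sqrt\eps\,t,x)$. Finally, $X$ deformation retracts onto $Z$ along the lines $y=\mathrm{const}$. The set $Z$ is a chain formed by a copy of $\R^3$, four $4$-spheres alternating with four $3$-spheres, and a copy of $\R^4$, where consecutive members meet in one point. So $Q$ minus a point is homotopy equivalent to a wedge of four $3$-spheres and four $4$-spheres.
\end{proof}

The bounded $S^3$-edges correspond to the $4$-spheres in $Z$. Near each of them $X$ is modelled on the bundle of anti-self-dual $2$-forms over $S^4$, which underlies one of the metrics of Bryant and Salamon \cite{BS}. We now give conditions for \eqref{ansatz} to extend over $Z$.

\begin{lemma}\label{smooth}
Let $y_{n-1}<y_*<y_{n+1}$, and suppose that one of the following holds near $(y_*,0)$:
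\begin{itemize}
\item[(i)] $y_*=y_n$, $m=\mm(\zeta_n,R)$ and $\nu_nT=\mathrm{const}-R+\frac23\eps m^3$;
\item[(ii)] $y_*$ lies in an $S^3$-edge, $m=Ra_1$ and $\nu_nT=\mathrm{const}-R+R^3a_2$, where $a_1,a_2$ are positive smooth functions of $(y,R^2)$;
\item[(iii)] $y_*$ lies in an $S^2$-edge, $m$ and $T$ are smooth up to $R=0$, and along $R=0$ one has $m>0$, $m_R>0$, $T_R=0$ and $T_y=-(-1)^n\nu_nm$.
\end{itemize}
Then $(m,T)$ is admissible at the points of $H$ close to $(y_*,0)$, and $\varphi(m,T)$ extends to a closed $\G$-structure near the orbit over $(y_*,0)$.
\end{lemma}

\begin{proof}
By \eqref{signs}, passing to the chart $U_n$ replaces $y$ by $\zeta_n$ and $T$ by $\nu_nT$. So we may assume $n=0$. Case (i) is then Example \ref{flat}.

(ii) We use the first coordinate system in \eqref{coords}. The forms
\[
R\alpha=2\langle v,\hat x^{-1}d\hat x\rangle,\qquad R(w_4-w_2)=2\langle v,\hat x^{-1}d\hat x\wedge\hat x^{-1}d\hat x\rangle,\qquad R^3\sigma_{12}=\iota_v\,dv_{123}
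\]
are smooth. Hence so is $R^3w_4=2R^3\sigma_{12}-R^2d(R\alpha)+R\,dR\wedge R\alpha$. It follows that
\[
\varphi(m,T)=d\big(R(w_2-w_4)+a_2R^3w_4+a_1\,dy\wedge R\alpha\big)
\]
is smooth. Moreover $m_R=a_1+O(R^2)$ and $E=6a_2R^2+O(R^4)$, so the pair is admissible for small $R$. By Lemma \ref{adm} the density is comparable to $R^2|dy\wedge dR\wedge\alpha\wedge f^{0123}|$, which is a smooth nowhere vanishing density on the chart. Therefore the form is definite also where $R=0$.

(iii) We use the second coordinate system. The forms $\sigma_{12}$ and $R\alpha=\frac12\langle\hat t,\bar v\,dv\rangle$ are smooth, and so is $dR\wedge\alpha+R(w_2-w_4)$, by \eqref{flatforms}. Subtracting the last form from $d(R\alpha)$ gives $2R\sigma_{12}-Rw_2$, so $Rw_2$ is smooth. The same holds for $R^2w_4=2R^2\sigma_{12}-R\,d(R\alpha)+dR\wedge R\alpha$. We can write $T=T_0(y)+R^2T_1$ and $m=-T_0'+Rm_1$, with $T_1,m_1$ smooth. Then
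\[
\varphi(m,T)=2\,dT_0\wedge\sigma_{12}+d\big(Rw_2+T_1R^2w_4+m_1\,dy\wedge R\alpha\big)
\]
is smooth. Now $E=2Rm_R/m+O(R^2)$, so the pair is admissible for small $R$. The density is comparable to $R\,|dy\wedge dR\wedge\alpha\wedge f^{0123}|$, which is smooth and nowhere vanishing on this chart, and we conclude as before.
\end{proof}

\section{A closed $\G$-structure on $\R^7\#Q$}\label{sec4}

From now on $C$ and $c$ denote positive constants, which may change from line to line and do not depend on the parameters $\eps,\delta,\eta,\ell,a$ introduced below.

Fix a smooth function $g:\R\to[0,1]$ which vanishes outside $(y_3,y_6)=(3,4)$, equals $1$ on $[y_4,y_5]$, and satisfies $g'>0$ on $(y_3,y_4)$ and $g'<0$ on $(y_5,y_6)$. Let $h(R)=\exp(-R/(24-R))$ for $0\le R<24$, and $h(R)=0$ for $R\geq 24$. Then
\begin{equation}\label{h}
h'\le0,\qquad h^2\le24\,|h'|,\qquad |h'|\le1 .
\end{equation}
For $\delta>0$ we put
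\[
W_0=-\delta\,g(y)^2h(R).
\]
We would like to add $W_0$ to $T_\eps$. On $\R^7$ this is impossible, because $T$ has to be constant along the $S^3$-edge. On $X$, instead, $T$ can move up and down along the additional $S^2$-edges. The essential point of the next result is that $\delta$ does not have to be small compared with $\eps$.

\begin{proposition}\label{model}
There is $\delta_0>0$ such that, for all $0<\delta\le\delta_0$ and $0<\eps\le10^{-4}$, the manifold $X$ admits a closed $\G$-structure which agrees with $\varphi_\eps+d(W_0w_4)$ outside the compact set $\{1\le y\le6,\ R\le2\}$.
\end{proposition}

\begin{proof}
On $[1,6]\times(0,24]$ we have $m_\eps\le24$, and therefore
\begin{equation}\label{epsbounds}
0<\partial_RP_\eps\le\tfrac14,\qquad \partial_Rm_\eps\ge\tfrac17 .
\end{equation}
Let $\eta>0$ be a small number, to be chosen in terms of $\eps$.

\smallskip
\emph{Step 1: the pair near $Z$.} Choose a $C^1$ function $u:\R\to\R$, smooth away from the points $y_n$, such that
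\begin{itemize}
\item $u=\frac23\eps^{-1/2}|y|^{3/2}$ for $y\le0$, and $u=0$ on $[0,y_1]\cup[y_8,\infty)$;
\item $u$ is constant on every $S^3$-edge;
\item $u'>0$ on $(y_1,y_2)\cup(y_5,y_6)$, and $u'<0$ on $(y_3,y_4)\cup(y_7,y_8)$;
\item $\eps(u')^2=|y-y_n|$ near each $y_n$, on the side of the $S^2$-edge;
\item $\|u+\delta g^2\|_{C^1([1,6])}<\eta/2$.
\end{itemize}
To obtain $u'$, modify $-(\delta g^2)'$ in very small neighbourhoods of $y_3,\dots,y_6$. Then add a small positive function on $(y_1,y_2)$ and a small negative one on $(y_7,y_8)$, so that the integral over $[1,6]$ is zero. For $\delta_0$ and $\eta$ small we have $|u'|<1/20$ on $[1,6]$.

Choose a smooth function $\xi(y)\le y$ which equals $-\eps(u')^2$ on the $S^2$-edges, equals $\zeta_n$ near $y_n$, is positive on the $S^3$-edges, and equals $y$ outside $[2.1,4.9]$. Choose also a smooth function $\nu(y)$ which equals $\nu_n$ near the closure of the $S^3$-edge adjacent to $y_n$, and equals $1$ outside $[2.1,4.9]$. Define
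\[
m^-=\mm(\xi(y),R),\qquad T^-=u+\nu\Big(-R+\tfrac23\eps\big((m^-)^3-|u'|^3\big)\Big).
\]
Then $m^-\ge m_\eps$, and $(m^-,T^-)=(m_\eps,T_\eps)$ for $y\notin[2.1,4.9]$. We check the hypotheses of Lemma \ref{smooth}.

On the $S^2$-edge adjacent to $y_n$ we have $u'=-(-1)^n\nu_n|u'|$ (see Table \ref{table}). Hence $u=u(y_n)+\frac23\nu_n\eps|u'|^3$ near $y_n$, which gives (i). On an $S^3$-edge, $a_1=m^-/R$ is the positive root of $\eps R^2a_1^3+\xi a_1=1$, and (ii) holds with $a_2=\frac23\eps a_1^3$. On an $S^2$-edge the function $m^-$ is smooth up to $R=0$, where
\[
m^-=|u'|,\qquad m^-_R=\frac1{2\eps(u')^2},\qquad T^-=u,\qquad T^-_R=0 .
\]
This gives (iii).

By compactness, there is $R_1\in(0,\frac14)$ such that $(m^-,T^-)$ is admissible for $0<R\le R_1$, and the associated form extends to a closed $\G$-structure near $Z$. The functions $m^-$, $T^-$ and $T^-_y$ extend continuously to $R=0$, with values $|u'|$, $u$ and $u'$. At the points $y_n$ this follows from $|T_y^-|<m^-$. In particular, we may assume that $m^-<1/20$ on $[2,5]\times(0,R_1]$. We may also choose $R_2\in(0,R_1)$ so small that
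\[
D(y)=(T^--T_\eps-W_0)(y,R_2)
\]
satisfies $\|D\|_{C^1}<\eta$. The function $D$ is supported in $[2.1,4.9]$.

\smallskip
\emph{Step 2: the function $m$.} Let $\beta_0(y)$ be a cut-off function supported in $[1,6]$ and equal to $1$ on $[2,5]$. Let $\chi_0(R)$ be a cut-off function equal to $1$ for $R\le1$ and to $0$ for $R\ge2$, with $|\chi_0'|\le2$. Put
\[
m^+=m_\eps+\tfrac1{20}\beta_0\chi_0 .
\]
By \eqref{epsbounds} we have $m^+_R>0$, and $m^+\ge1/20$ on $[2,5]\times(0,24]$. Moreover $m^+\ge m^-$ for $R\le R_1$. Set $m=(1-\chi_1)m^-+\chi_1m^+$, where $\chi_1(R)$ is non-decreasing, vanishes for $R\le R_2/3$ and equals $1$ for $R\ge R_2/2$. Then $m_R>0$ and $m\ge m_\eps$ everywhere, while $m\geq m^-$ for $R\le R_1$. So $(m,T^-)$ is admissible for $R\le R_1$.

\smallskip
\emph{Step 3: the function $T$ for $R\ge R_2$.} Let $\beta(y)$ be a cut-off function supported in $[2,5]$ and equal to $1$ on $[2.1,4.9]$. Let $\chi_2(R)$ be a cut-off function equal to $1$ for $R\le\frac12$ and to $0$ for $R\ge1$. Define
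\[
T^+=T_\eps+W,\qquad W=W_0+\big(D+\eta\,\beta^2(R-R_2)\big)\chi_2 .
\]
Then $T^+=T^-$ on the line $R=R_2$. We claim that $(m,T^+)$ is admissible for $R\ge R_2$. It suffices to consider $[2,5]\times[R_2,24]$, since $T^+=T_\eps$ elsewhere.

Put $P=T^++R=P_\eps+W$, so that $E=2P_R-P_R^2-P_y^2/m^2$. By \eqref{Peps}, \eqref{epsbounds} and the lower bounds for $m$,
\[
P_y^2/m^2\le2(\partial_RP_\eps)^2+800\,W_y^2\le\tfrac12\partial_RP_\eps+800\,W_y^2 .
\]
For $\delta_0$ and $\eta$ small we have $W_R\le\frac12$. It is then enough to prove that
\begin{equation}\label{HJ}
800\,W_y^2<W_R+\tfrac12\partial_RP_\eps .
\end{equation}
Indeed, \eqref{HJ} gives $0<P_R<1$, and so $E\ge P_R-P_y^2/m^2>0$.

By \eqref{h} and the inequality $|D'|\le\eta\beta$, we have
\[
800\,W_y^2\le C\delta^2g^2|h'|+C\eta^2\beta^2\chi_2^2 .
\]
If $\delta_0$ is small, the first term on the right is at most $\delta g^2|h'|=\partial_RW_0$. This proves \eqref{HJ} for $R\ge1$. For $R\le\frac12$ we have $W_R=\partial_RW_0+\eta\beta^2$, so \eqref{HJ} holds as soon as $C\eta\le1$. For $\frac12\le R\le1$ we have $W_R\ge\partial_RW_0-C\eta$ and $\partial_RP_\eps\ge c\eps$, so \eqref{HJ} holds when $\eta$ is small compared with $\eps$. This proves the claim.

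\smallskip
\emph{Step 4: gluing.} On $[2,5]\times[R_2,R_1]$ both pairs $(m,T^\pm)$ are admissible, with $E$ bounded away from zero, and $T^+-T^-=O(R-R_2)$. For $y\notin[2,5]$ the two functions coincide. Using a logarithmic cut-off, choose $\chi_3(R)\in[0,1]$, equal to $0$ for $R\le R_2$ and to $1$ for $R\ge R_1$, with $|(R-R_2)\chi_3'|$ as small as we please. Let $T=(1-\chi_3)T^-+\chi_3T^+$. Then $dT$ is a convex combination of $dT^-$ and $dT^+$, up to an arbitrarily small error. Hence $(m,T)$ is admissible on all of $H$. It equals $(m^-,T^-)$ near $R=0$, and it equals $(m_\eps,T_\eps+W_0)$ when $R\ge2$ or $y\notin[1,6]$. So $\varphi(m,T)$ is the required structure.
\end{proof}

\section{Proof of Theorem A}\label{sec5}

The structure of Proposition \ref{model} has density of order $\delta^{1/3}$ on part of the support of $W_0$, whereas $\varphi_\eps$ has density of order $\eps^{1/3}$. We first spread this gain along a long rod, and then we wind the rod into a ball.

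Write $x=x_0+z$, with $z=x_1\qi+x_2\qj+x_3\qk$, and let
\[
\mathcal R_\ell=\{(t,x):\ |t|\le10,\ |z|\le10,\ |x_0|\le10\,\ell\}.
\]
The idea of the first step is as follows. The hyperplanes $x_0=\mathrm{const}$ are tamed by the symplectic form $-d(\sum t_i\,dx_i)$. When $\eps$ is small, the primitive $\sum t_i\,dx_i$ can be rescaled by a very large variable factor without destroying this property.

\begin{lemma}\label{stretch}
Let $\ell$ be sufficiently large, let $\delta=(\log\ell)^{-5}$, and let $0<\eps\le\delta$. Then $\mathcal R_\ell\#Q$ admits a closed $\G$-structure which agrees with $\varphi_\eps$ near the boundary and has volume at least $c\,\ell\,\delta^{1/3}$.
\end{lemma}

\begin{proof}
Let $\varphi'$ be the structure given by Proposition \ref{model}. The compact set in that proposition corresponds to a subset of $\{|t|\le2,\ |x|\le5\}$, and $W_0$ is supported in $\{|t|\le8,\ |x|\le5\}$. Hence, outside the interior of the box $B_1=\{|t|\le3,\ |x|\le6\}$, we have $\varphi'=\varphi_\eps+\psi$ with $\psi=dW_0\wedge w_4$.

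Fix a smooth function $\chi:\R^7\to[0,1]$, depending only on $|t|$ and $|x|$ and non-decreasing in $|t|$, which vanishes on $B_1$ and equals $1$ outside $\{|t|\le4,\ |x|\le7\}$. Put $L=\log\ell$ and
\[
\varphi''=\varphi'+d\Big((\ell^{\chi}-1)\sum_it_i\,dx_0\wedge dx_i\Big).
\]
This is a closed form on $X$, which equals $\varphi'$ on the part of $X$ that replaces $B_1$. We show that it is definite outside $B_1$.

We use the basis $\theta^i=dt_i$, $f^0=\ell^\chi dx_0$, $f^i=dx_i$. Rotating $t$ and $z$ simultaneously, we may assume that $t=r\qk$ at the point under consideration. There
\begin{multline*}
\varphi''=4\eps\,\theta^{123}+\theta^1\wedge(f^{01}-f^{23})+\theta^2\wedge(f^{02}-f^{31})+\theta^3\wedge(pf^{03}-f^{12})\\
+Lr\,d_x\chi\wedge f^{03}+\psi,
\end{multline*}
where $p=1+Lr\,\partial_r\chi\in[1,CL]$. Since $\ell^\chi\ge1$, norms computed in this basis are at most the Euclidean ones. In particular, the term $Lr\,d_x\chi\wedge f^{03}$ has degree $3$ in the $f^i$ and norm at most $CL$.

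On the support of $\psi$ outside $B_1$ we have $3\le r\le8$ and $3\le s\le5$, so $w_4$ is bounded there. On the subspaces $x=\mathrm{const}$ we have $\sigma_i'=\sigma_i$, and hence $w_4=2\sigma_{12}$. By \eqref{flatforms}, the coefficient of $\theta^{123}$ in $\varphi''$ is
\[
\lambda=4\eps+2r^{-2}\big(\delta s\,g^2|h'|+4\eps\delta\,r\,gg'h\big).
\]
For $\delta$ small, this satisfies
\[
2\eps+c\,\delta g^2|h'|\le\lambda\le C\delta .
\]
By \eqref{h}, the remaining components $\psi_1,\psi_2,\psi_3$ of $\psi$ satisfy
\[
|\psi_n|^2\le C\delta^2\big(gh+g^2|h'|\big)^2\le C\delta^2g^2|h'|\le C\delta\lambda .
\]
Consequently
\[
\lambda^{-1/2}|\psi_1|+|\psi_2|+\lambda^{1/2}\big(|\psi_3|+CL\big)\le C\delta^{1/2}L=CL^{-3/2},
\]
which is less than $c_0/p$ when $\ell$ is large. By Lemma \ref{perturb}, $\varphi''$ is a closed $\G$-structure on $X$.

On the fixed region $\{5\le r\le5.5,\ 3.4\le s\le3.6\}$ we have $\chi=1$, $g=1$ and $R\le20$, so that $\lambda\ge c\delta$. By Lemma \ref{perturb} again, this region has volume at least $c\,\ell\,\delta^{1/3}$. Finally, outside $\{|t|\le9,\ |x|\le8\}$ the form $\varphi''$ is the pull-back of $\varphi_\eps$ under $(t,x_0,z)\mapsto(t,\ell x_0,z)$. This map sends that box into the interior of $\mathcal R_\ell$, and the lemma follows.
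\end{proof}

\begin{lemma}\label{wind}
There is a ball $B\subset\R^7$ with the following property. For every sufficiently small $a>0$, put $\eps=a^2/4$ and $\ell=a^{-3}$. Then there are a closed $\G$-structure $\tilde\varphi$ on $B$, equal to $\varphi_{\rm std}$ near $\partial B$, and an embedding $\Phi$ of $\mathcal R_\ell$ in the interior of $B$, such that $\Phi^*\tilde\varphi=a\,\varphi_\eps$.
\end{lemma}

\begin{proof}
Let $\mathcal R'=\{|t|\le11,\ |z|\le11,\ |x_0|\le10\ell+1\}$. Let $K\ge100$ be a constant to be fixed below; until then, $C$ does not depend on $K$. Define
\[
F(x_0,z)=e^{\qi x_0/K}(z-K\qi)\in\HH .
\]
Then $dF=e^{\qi x_0/K}\big(dx_0+dz+K^{-1}\qi z\,dx_0\big)$. Left multiplication by unit quaternions preserves the forms $\omega_i$. Hence, for $|z|\le11$, the map $F$ is a local diffeomorphism and
\begin{equation}\label{F}
|F^*\omega_i-\omega_i|\le C/K,\qquad dx_0\wedge F^*\omega_i=dx_0\wedge\omega_i .
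\end{equation}
Moreover, $F(x_0,z)=F(x_0',z')$ if and only if $z=z'$ and $x_0'-x_0\in2\pi K\mathbb Z$. To see this, note that $e^{\qi\theta}(z-K\qi)$ is imaginary only for $\theta\in\pi\mathbb Z$, and that its $\qi$-component is positive for $\theta=\pi$.

Let $n=\lceil1/a\rceil$. Take a simple path along the edges of the lattice $100\,\mathbb Z^3$ which visits all the $n^3$ vertices of a cube of side $100(n-1)$ with a corner at the origin. Run through it at constant speed, covering one edge in time $2\pi K$, and smooth it slightly. The total time exceeds $20\ell+2$, so we obtain a map $\tau:[-10\ell-1,10\ell+1]\to\R^3$ with
\[
|\tau|\le C/a,\qquad|\tau'|\le C/K,\qquad|\tau(x_0)-\tau(x_0')|>22\ \text{ whenever }|x_0-x_0'|\ge2\pi K .
\]
It follows that
\[
\Phi(t,x_0,z)=\big(a(t+\tau(x_0)),\ F(x_0,z)\big)
\]
embeds $\mathcal R'$ in the interior of a ball $B$ whose radius does not depend on $a$.

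Using \eqref{F} and $a^2=4\eps$, we compute
\begin{align*}
a^{-1}\Phi^*\varphi_{\rm std}
&=4\eps\Big(dt_{123}+\sum\tau_i'\,dx_0\wedge dt_{jk}\Big)+\sum(dt_i+\tau_i'\,dx_0)\wedge F^*\omega_i\\
&=\varphi_\eps+d(\gamma_1+\eps\gamma_2),
\end{align*}
where the sums are cyclic and
\[
\gamma_1=\sum t_i(F^*\omega_i-\omega_i)+\sum\tau_i'\,x_j\,dx_0\wedge dx_k,\qquad
\gamma_2=-4\sum\tau_i'\,t_j\,dx_0\wedge dt_k .
\]
The forms $\gamma_1,\gamma_2,d\gamma_1,d\gamma_2$ have norm at most $C/K$ on $\mathcal R'$.

Let $\chi$ be a cut-off function, equal to $1$ on $\mathcal R_\ell$ and to $0$ near $\partial\mathcal R'$, with $|d\chi|\le C$. Put $\psi=d\big((1-\chi)(\gamma_1+\eps\gamma_2)\big)$. The form $\gamma_1$ contains no factor $dt_i$, and each term of $\gamma_2$ contains exactly one. Therefore, in the basis $\theta^i=dt_i$, $f^i=dx_i$, the form $\psi$ has no $\theta^{123}$-component, and
\[
|\psi_1|\le C\eps,\qquad|\psi_2|+|\psi_3|\le C/K .
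\]
We now fix $K$ large. For $\eps$ small, Lemma \ref{perturb} applies with $\lambda=4\eps$ and $p=1$, so $\varphi_\eps+\psi$ is definite. The push-forward of $a(\varphi_\eps+\psi)$ under $\Phi$ equals $\varphi_{\rm std}$ near $\Phi(\partial\mathcal R')$. Extending it by $\varphi_{\rm std}$, we obtain $\tilde\varphi$.
\end{proof}

\begin{proof}[Proof of Theorem A]
Let $Q$ be the manifold of Lemma \ref{topology}. For $a>0$ small, take $\eps=a^2/4$, $\ell=a^{-3}$ and $\delta=(\log\ell)^{-5}$, so that $\eps\le\delta$. In the ball $(B,\tilde\varphi)$ of Lemma \ref{wind}, replace $\Phi(\mathcal R_\ell)$ by $\mathcal R_\ell\#Q$, endowed with $a$ times the structure of Lemma \ref{stretch}. The two $3$-forms agree near $\partial\mathcal R_\ell$. So we get a closed $\G$-structure which is flat near $\partial B$ and whose volume is at least
\[
c\,a^{7/3}\,\ell\,\delta^{1/3}=c\,a^{-2/3}\big(3\log(1/a)\big)^{-5/3}.
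\]
This tends to infinity as $a\to0$.

The connected sum is formed along an orientation preserving embedding of a ball. By the disc theorem \cite{Palais}, the underlying manifold is $B\#Q$ for every $a$. Since $B$ is fixed, a fixed rescaling turns it into the unit ball.
\end{proof}

\section{Proof of Theorem B}\label{sec6}

\begin{proof}[Proof of Theorem B]
Choose coordinates $v\in\R^7$, centred at a point of $U$, in which $\varphi$ equals $\varphi_{\rm std}$ at the origin. By the Poincar\'e lemma, near the origin we have $\varphi=\varphi_{\rm std}+d\gamma$, with $\gamma=O(|v|^2)$ and $d\gamma=O(|v|)$. Let $\chi$ be a cut-off function equal to $1$ for $|v|\le1$ and to $0$ for $|v|\ge2$. The closed form
\[
\varphi-d\big(\chi(v/r)\,\gamma\big)
\]
agrees with $\varphi$ for $|v|\ge2r$, equals $\varphi_{\rm std}$ for $|v|\le r$, and differs from $\varphi_{\rm std}$ by $O(r)$ in between. Fix $r$ so small that this form is definite and $\{|v|\le2r\}\subset U$. Now replace the flat ball $\{|v|\le r\}$ by a rescaled copy of a structure from Theorem A of volume greater than $r^{-7}V$.
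\end{proof}

\begin{remark}\label{final}
\begin{enumerate}
\item By Theorem B, if a closed $\SL$-structure is the boundary of some compact manifold with a closed $\G$-structure, then the volumes of such fillings are unbounded, already on a single manifold. Mean convexity plays no role in this.
\item The additional $S^2$-edges, and hence the $3$-spheres in $Q$, are essential in Proposition \ref{model}. We do not know whether the flat structure maximizes the volume among the closed $\G$-structures on $B^7$ itself with the round boundary value.
\item The integrals of our $3$-forms over these $3$-spheres depend on $a$. Thus we make no claim about the volume within a fixed relative cohomology class, that is, for a fixed enhancement in the sense of \cite[Section 3.1]{Donaldson}.
\end{enumerate}
\end{remark}

\section*{Appendix}

Table \ref{table} lists the edges of $\partial H$. For each of them we give the orbit type, the part of $Z$ lying over its closure, the signs $\nu_n$ at its finite endpoints, and the sign of the derivative of the function $u$ from Section \ref{sec4}.

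\begin{table}[h]
\caption{The singular orbits of $X$}\label{table}
\centering
\renewcommand\arraystretch{1.2}
\begin{tabular}{|c|c|c|c|c|}
\hline
Edge & Orbit & Part of $Z$ & Signs $\nu_n$ & Sign of $u'$\\ \hline
$(-\infty,y_0)$ & $S^2$ & $\R^3$ & $+$ & $-$\\ \hline
$(y_0,y_1)$ & $S^3$ & $S^4$ & $+,+$ & $0$\\ \hline
$(y_1,y_2)$ & $S^2$ & $S^3$ & $+,-$ & $+$\\ \hline
$(y_2,y_3)$ & $S^3$ & $S^4$ & $-,-$ & $0$\\ \hline
$(y_3,y_4)$ & $S^2$ & $S^3$ & $-,+$ & $-$\\ \hline
$(y_4,y_5)$ & $S^3$ & $S^4$ & $+,+$ & $0$\\ \hline
$(y_5,y_6)$ & $S^2$ & $S^3$ & $+,-$ & $+$\\ \hline
$(y_6,y_7)$ & $S^3$ & $S^4$ & $-,-$ & $0$\\ \hline
$(y_7,y_8)$ & $S^2$ & $S^3$ & $-,+$ & $-$\\ \hline
$(y_8,+\infty)$ & $S^3$ & $\R^4$ & $+$ & $0$\\ \hline
\end{tabular}
\end{table}

\begin{thebibliography}{99}

\bibitem{Bryant} R.~L. Bryant, \emph{Some remarks on $\G$-structures}, Proceedings of G\"okova Geometry-Topology Conference 2005, 75--109.

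\bibitem{BS} R.~L. Bryant and S.~M. Salamon, \emph{On the construction of some complete metrics with exceptional holonomy}, Duke Math. J. \textbf{58} (1989), 829--850.

\bibitem{DonaldsonAd} S.~Donaldson, \emph{Adiabatic limits of co-associative Kovalev--Lefschetz fibrations}, in: Algebra, Geometry, and Physics in the 21st Century, Progr. Math. \textbf{324}, Birkh\"auser, 2017, 1--29.

\bibitem{Donaldson} S.~Donaldson, \emph{Remarks on $\G$-manifolds with boundary}, arXiv:1802.09694.

\bibitem{DonaldsonBVP} S.~Donaldson, \emph{An elliptic boundary value problem for $\G$ structures}, Ann. Inst. Fourier \textbf{68} (2018), 2783--2809.

\bibitem{FS} A.~Fino and F.~Salvatore, \emph{Closed $\SL$-structures on nilmanifolds}, arXiv preprint, 2020.

\bibitem{HK} E.~Heintze and H.~Karcher, \emph{A general comparison theorem with applications to volume estimates for submanifolds}, Ann. Sci. \'Ecole Norm. Sup. (4) \textbf{11} (1978), 451--470.

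\bibitem{Hitchin} N.~Hitchin, \emph{The geometry of three-forms in six and seven dimensions}, arXiv:math/0010054.

\bibitem{LM} F.~Lalonde and D.~McDuff, \emph{The geometry of symplectic energy}, Ann. of Math. (2) \textbf{141} (1995), 349--371.

\bibitem{Lohkamp} J.~Lohkamp, \emph{Metrics of negative Ricci curvature}, Ann. of Math. (2) \textbf{140} (1994), 655--683.

\bibitem{Mayther} L.~H. Mayther, \emph{Unboundedness above of the Hitchin functional on $\G$ $3$-forms and associated collapsing results}, arXiv preprint, 2023.

\bibitem{Palais} R.~S. Palais, \emph{Extending diffeomorphisms}, Proc. Amer. Math. Soc. \textbf{11} (1960), 274--277.

\end{thebibliography}

\end{document}
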